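\documentclass[letterpaper,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\psr}[1]{#1[\![t]\!]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
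\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Multiplicities and Embedded Components of\\ Jet Schemes of Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scheme structure of the jet schemes of generic determinantal
varieties, for minors of arbitrary size and jets of arbitrary order. We compute
the multiplicity of every irreducible component. On the dense open set of jets
with exact order of contact, we find all the embedded components and their
multiplicities. We also show that, apart from the cases of rank zero and of
maximal minors, the $n$-th jet scheme is reduced if and only if $n\le1$.
\end{abstract}

\section*{Introduction}

Fix $r\le s$, let $M$ be the affine space of complex $r\times s$ matrices, and
write $D^k\subset M$ for the locus where the rank is at most $k$. The jet scheme
$D^k_n$ lies in the space $M_n$ of matrices over $\CC[t]/(t^{n+1})$, where it is
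cut out by the coefficients of the minors of size $k+1$. The zero set of these
equations is well understood. This paper is about the scheme that they define.

The zero set was described by Docampo \cite{Doc13}, after partial results of
Ko\v{s}ir and Sethuraman \cite{KS05a,KS05b} and Yuen \cite{Yue07a}. It is
irreducible when $k=0$ or $k=r-1$, and then the jet scheme is generically
reduced, since jets over the smooth locus are dense. \emph{From now on we assume
that $0<k<r-1$.} In this range Docampo proved that $D^k_n$ has
\[
  n+2-\left\lceil\frac{n+1}{k+1}\right\rceil
\]
irreducible components.

His proof uses row and column operations over $\CC[t]/(t^{n+1})$. Their orbits
in $M_n$ are indexed by the exponents
$n+1\ge\lambda_1\ge\dots\ge\lambda_r\ge0$ of the Smith normal form. Given a
partition $\mu=(\mu_1,\dots,\mu_{k+1})$ of $n+1$ with at most $k+1$ parts, we
denote by $Z_\mu\subset D^k_n$ the closure of the orbit with exponents
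\[
  \widehat\mu=(\underbrace{\mu_1,\dots,\mu_1}_{r-k-1},\mu_1,\mu_2,\dots,\mu_{k+1}).
\]
There is one irreducible component for each integer $d$ with
$\frac{n+1}{k+1}\le d\le n+1$. It is $Z_\mu$ for $\mu=(d,\dots,d,e)$, where $e$
is the remainder of $n+1$ modulo $d$.

\subsection{Multiplicities of the components}

Our first result refines the count of components to a formula for the cycle of
the jet scheme. It is proved as Corollary~\ref{cor:components}.

\begin{introtheorem}\label{thmA}
Let $d$ be an integer with $\frac{n+1}{k+1}\le d\le n+1$, and let $e$ be the
remainder of $n+1$ modulo $d$. The multiplicity of $D^k_n$ along the irreducible
component $Z_{(d,\dots,d,e)}$ is
\[
  \binom{d}{e}.
\]
\end{introtheorem}

In particular the multiplicities do not depend on the size of the matrices. For
$k=1$ they add up to the Fibonacci number $F_{n+2}$.

Earlier work on the algebra of these jet schemes has concentrated on maximal
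minors, on jets of low order, and on the principal component, which is the one
with $d=n+1$. The jet ideals of the determinant are prime \cite{KS05a}. First
order jets for $k=1$ were analyzed with Gr\"obner bases in
\cite{KS05b,Jon11,GJS14}, and further cases of maximal minors in
\cite{CZ25,CXZ25}. Recently Xu and Zuo \cite{XZ26} found the Hilbert series of
the principal component, with its reduced structure, for all $r$, $s$, $k$
and~$n$. For comparison, the multiplicities of the jet schemes of a normal
crossing divisor are multinomial coefficients \cite{Yue07b}.

\subsection{Embedded components}

The remaining partitions of $n+1$ also have a meaning. Let $U\subset D^k_n$ be
the set of jets that can be extended to an arc of $M$ having order of contact
exactly $n+1$ with $D^k$. We call it the \emph{exact locus}; it is open and
dense. Recall that the multiplicity of a scheme at an associated point, embedded
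or not, is the length of the largest ideal of finite length in the local ring.
The following is our main result (Theorem~\ref{thm:main}).

\begin{introtheorem}\label{thmB}
The associated points of $D^k_n$ that lie in the exact locus are precisely the
generic points of the varieties $Z_\mu$, where $\mu$ runs over the partitions of
$n+1$ with at most $k+1$ parts. The multiplicity of $D^k_n$ along $Z_\mu$ is
\[
  \kappa(\mu)=\frac{\mu_1!}{\prod_{i\ge1}(\mu_i-\mu_{i+1})!}.
\]
\end{introtheorem}

So the jet scheme has embedded components as soon as $k\ge2$ and $n\ge3$. While
the number of irreducible components is linear in $n$, the number of associated
points grows at least like $n^k$. The numbers $\kappa(\mu)$ add up to the number
of compositions of $n+1$ into parts of size at most $k+1$.

Theorem~\ref{thmB} falls short of a full list of associated points in one
respect. For $n\ge2$ we do not prove that there are none in the nowhere dense
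closed set $D^k_n\setminus U$, although we expect this to be so. The other
results of the paper do not depend on this question.

The proof has three steps. In Section~\ref{sec:model} we show that, up to smooth
morphisms, the exact locus is the scheme of tuples $(T,\sigma_1,\dots,\sigma_m)$
consisting of a nilpotent matrix of size $n+1$ and $m=(r-k-1)(s-k-1)$
polynomials that annihilate it. The passage from modules over $\psr\CC$ to
nilpotent matrices goes back to Lusztig \cite{Lus81}, and we use it in the form
given by Pappas and Rapoport \cite{PR03}. In Section~\ref{sec:one} we treat a
single polynomial. We filter the coordinate ring by flat families of conjugacy
classes, combining the cohomology of Springer fibers with Weyman's equations for
nilpotent orbits \cite{Wey89}. In Section~\ref{sec:several} we reduce several
polynomials to one, by means of a second filtration indexed by set partitions.

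\subsection{Reducedness}

For $n\ge2$, the component with $d=n$ has multiplicity $n$. In
Section~\ref{sec:first} we show by a global argument that first order jets carry
no nilpotents, and this gives the following classification.

\begin{introtheorem}\label{thmC}
Let $0<k<r-1$. The jet scheme $D^k_n$ is reduced if and only if $n\le1$.
\end{introtheorem}

\section{Orbits, multiplicities and conjugacy classes}\label{sec:prelim}

This section fixes notation and collects the known results that we need. All
schemes are of finite type over $\CC$. We write
\[
  p=n+1,\qquad c=k+1,
\]
and we pad partitions with zeros when convenient. The ideal generated by the
$j\times j$ minors of a matrix $A$ is denoted by $I_j(A)$.

\subsection{The exact locus}

The group $G_n=\GL_r(\CC[t]/(t^p))\times\GL_s(\CC[t]/(t^p))$ acts on $M_n$ with
finitely many orbits, and it preserves the subscheme $D^k_n$. The orbit with
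exponents $\lambda$ lies in $D^k_n$ when $\lambda_{r-k}+\dots+\lambda_r\ge p$,
and it lies in the exact locus $U$ when equality holds. The set $U$ is open,
since it is the projection of the open subset of $D^k_n\times M\subset M_{n+1}$
where some $c\times c$ minor has a nonzero coefficient of $t^p$. It is dense by
the list of components recalled in the introduction \cite[\S4]{Doc13}.

As $G_n$ is connected, it preserves the closure of each associated point of
$D^k_n$. Hence every associated point is the generic point of an orbit.

\subsection{Multiplicities}

For a point $x$ of a scheme $X$ we follow \cite{BM93} and set
\[
  \mult_x X=\operatorname{length}H^0_{\mathfrak m_x}(\OO_{X,x}).
\]
This number is positive exactly when $x$ is an associated point. At the generic
point of a component it is the usual multiplicity.

\begin{lemma}\label{lem:smooth}
Let $Y\to X$ be a smooth morphism sending $y$ to $x$. Then $\mult_yY=\mult_xX$
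if $y$ is a generic point of its fiber, and $\mult_yY=0$ otherwise.
\end{lemma}

\begin{proof}
By flatness, an associated point of $Y$ is an associated point of its fiber
\cite[Thm.~23.2]{Mat86}, and the fibers are reduced. If $y$ is generic in its
fiber, then $\mathfrak m_x\OO_{Y,y}=\mathfrak m_y$. The flat base change to
$\OO_{Y,y}$ then commutes with $H^0$ and preserves lengths.
\end{proof}

\subsection{Conjugacy classes}

Let $T$ be a generic $p\times p$ matrix and $\CC[T]$ the coordinate ring of
$\gl_p$. The nilpotent cone $\Nil\subset\gl_p$ is defined by $\det(t-T)=t^p$, or
equivalently by the ideal
\[
  \mathfrak n=(\tr T^j: j\ge1).
\]
For a partition $\mu$ of $p$, let $O_\mu\subset\Nil$ be the class of matrices
whose Jordan blocks have sizes $\mu_i$. The next result was conjectured by
Tanisaki \cite{Tan82}.

\begin{theorem}[Weyman \cite{Wey89}]\label{thm:weyman}
The prime ideal of $\overline{O}_\mu$ is generated by the coefficients of $t^a$
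in the $j\times j$ minors of $t-T$, for $1\le j\le p$ and
$a<\mu_{p-j+1}+\dots+\mu_p$.
\end{theorem}

We need the deformations of these equations to semisimple classes. They are
classical (compare \cite{BK79,ES89}), and a special case is used in \cite{XZ26}.
Let $z=(z_1,\dots,z_d)$ be variables, and let $\ell\in\NN^d$ have sum $p$. Define
a partition $\mu(\ell)$ of $p$ and polynomials $q_{\ell,j}$ by
\[
  \mu(\ell)_i=\#\{a:\ell_a\ge i\},\qquad
  q_{\ell,j}(t)=\prod_{a=1}^d(t-z_a)^{\max(0,\,\ell_a-p+j)}\quad(1\le j\le p).
\]
The degree of $q_{\ell,j}$ is $\mu(\ell)_{p-j+1}+\dots+\mu(\ell)_p$. Let
$R_\ell$ be the quotient of $\CC[T,z]$ by the coefficients of the remainders of
the $j\times j$ minors of $t-T$ modulo $q_{\ell,j}$, for all $j$. The equations
for $j=p$ say that
\begin{equation}\label{eq:charpoly}
  \det(t-T)=\prod_a(t-z_a)^{\ell_a}\quad\text{in }R_\ell[t].
\end{equation}
If $\zeta\in\CC^d$ has distinct coordinates, let $O_{\ell,\zeta}$ be the class of
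diagonalizable matrices in which each $\zeta_a$ is an eigenvalue of multiplicity
$\ell_a$. It is closed, and
$\dim O_{\ell,\zeta}=p^2-\sum\ell_a^2=\dim O_{\mu(\ell)}$.

\begin{lemma}\label{lem:family}
The ring $R_\ell$ is free over $\CC[z]$. Its fiber at $z=0$ is
$\CC[\overline O_{\mu(\ell)}]$, and its fiber at a point $\zeta$ with distinct
coordinates is $\CC[O_{\ell,\zeta}]$.
\end{lemma}

\begin{proof}
The fiber at $0$ is given by Theorem~\ref{thm:weyman}. The matrices in
$O_{\ell,\zeta}$ satisfy the equations, so the fiber at $\zeta$ surjects onto
$\CC[O_{\ell,\zeta}]$. The equations are homogeneous in $(T,z)$. Therefore the
associated graded ring of $\CC[O_{\ell,\zeta}]$ for the degree filtration is a
quotient of the domain $\CC[\overline O_{\mu(\ell)}]$, and it is equal to it
because the dimensions agree. In particular $\CC[O_{\ell,\zeta}]$ and
$\CC[\overline O_{\mu(\ell)}]$ are isomorphic representations of $\GL_p$.

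By \eqref{eq:charpoly}, the invariants of $R_\ell$ come from $\CC[z]$, so each
isotypic component of $R_\ell$ is a finitely generated graded $\CC[z]$-module. We
have shown that its fiber at $0$ is no larger than its fiber at any $\zeta$ with
distinct coordinates. Hence it is free, and the surjections onto
$\CC[O_{\ell,\zeta}]$ are isomorphisms.
\end{proof}

\section{A local model for the exact locus}\label{sec:model}

On the exact locus a matrix can be brought to block diagonal form, even over a
non-reduced base. After this the equations become linear in one of the blocks.

\begin{definition}
For $m\ge1$, let $X_m\subset\Nil\times(\CC[t]/(t^p))^m$ be the closed subscheme
of tuples $(T,\sigma_1,\dots,\sigma_m)$ defined by the entries of
$\sigma_1(T),\dots,\sigma_m(T)$.
\end{definition}

Let $\mathcal P$ be the scheme of $c\times c$ matrices $P$ over
$\CC[t]/(t^{p+1})$ whose determinant is $t^p$ times a unit. If $S$ is a finitely
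generated $\CC$-algebra and $P\in\mathcal P(S)$, we also regard $P$ as a matrix
of polynomials of degree at most $p$. Then $\det P=t^pu(t)$ with $u(0)$
invertible, so $P$ is invertible over $S(\!(t)\!)$. The module
\[
  Q=\psr S^c/P\,\psr S^c
\]
is killed by $t^p$, so it is also the cokernel of $P$ over $S[t]/(t^{p+1})$.

\begin{lemma}\label{lem:frames}
The module $Q$ is locally free of rank $p$ over $S$, and $t$ acts on it with
characteristic polynomial $t^p$. Let $\widetilde{\mathcal P}\to\mathcal P$ be
the bundle of bases of $Q$. The morphism $\widetilde{\mathcal P}\to\Nil$ given by
the matrix of $t$ is smooth, and its image consists of the matrices with at most
$c$ Jordan blocks.
\end{lemma}

\begin{proof}
The endomorphism $P$ of $S[t]^c$ is injective on every fiber over $\Spec S$, so
its cokernel is flat over $S$ \cite[Thm.~22.5]{Mat86}. As $t^p$ and $u$ are
comaximal, $Q$ is a direct summand of this cokernel. It is finite over $S$ with
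fibers of dimension $p$, hence locally free of rank $p$.

Now let $P$ be any $c\times c$ matrix over $S[t]/(t^{p+1})$ whose cokernel is
free of rank $p$ over $S$, with $t$ acting by $T$. The zeroth Fitting ideal of the
cokernel in $S[t]/(t^{p+1})$ is generated by $\det P$, and also by $\det(t-T)$.
So $P\in\mathcal P(S)$ if and only if $\det(t-T)=t^p$.

Consider the open subscheme of $\Nil\times(\CC^p)^c$ where the $c$ vectors
generate $\CC^p$ under the action of $T$. Over it we have a surjection
$(\OO[t]/(t^{p+1}))^c\to\OO^p$, whose kernel $\mathcal K$ is a vector bundle. By
the previous paragraph, $\widetilde{\mathcal P}$ is the open subscheme of the
total space of $\mathcal K^{\oplus c}$ where the $c$ elements (the columns of
$P$) generate $\mathcal K$ over $\OO[t]$. This gives smoothness. The description
of the image follows from the Smith normal form.
\end{proof}

For the rest of the section let $m=(r-c)(s-c)$, and arrange
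$\sigma_1,\dots,\sigma_m$ in a matrix $\Sigma$ of size $(r-c)\times(s-c)$. Let
$Y$ be the product of $\widetilde{\mathcal P}\times_\Nil X_m$ with the affine
space of pairs $(\gamma,\delta)$ of matrices over $\CC[t]/(t^p)$, of sizes
$c\times(s-c)$ and $(r-c)\times c$. The projection $\beta:Y\to X_m$ is smooth by
Lemma~\ref{lem:frames}. Define $\alpha:Y\to M_n$ by the product
\begin{equation}\label{eq:alpha}
  \begin{pmatrix}1&0\\ \delta&1\end{pmatrix}
  \begin{pmatrix}P&0\\ 0&\Sigma\end{pmatrix}
  \begin{pmatrix}1&\gamma\\ 0&1\end{pmatrix}
  =\begin{pmatrix}P&P\gamma\\ \delta P&\delta P\gamma+\Sigma\end{pmatrix}
  \pmod{t^p}.
\end{equation}

\begin{proposition}[Local model]\label{prop:model}
The map $\alpha$ is a smooth morphism from $Y$ to $U$, and its image meets every
orbit in $U$. If at a point $y\in Y$ the matrix $T$ has Jordan type $\mu$ and
$\Sigma$ has exponents $\nu_1,\dots,\nu_{r-c}$, then $\alpha(y)$ has exponents
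$(\nu_1,\dots,\nu_{r-c},\mu_1,\dots,\mu_c)$.
\end{proposition}

\begin{proof}
Consider block matrices
\[
  A=\begin{pmatrix}P&A_{12}\\ A_{21}&A_{22}\end{pmatrix},
\]
where $P\in\mathcal P$ and the other blocks are defined modulo $t^p$. Let $D'$ be
the scheme of those with $I_c(A)\equiv0$ modulo $t^p$. It is open in
$D^k_n\times\Aff^{c^2}$, the second factor being the coefficient of $t^p$ in
$P$. So $D'\to D^k_n$ is smooth. By Cramer's rule, $D'$ is a closed subscheme of
the scheme $D''$ defined by
\[
  \adj(P)\,A_{12}\equiv0,\qquad A_{21}\adj(P)\equiv0\pmod{t^p}.
\]
The first condition says that $P^{-1}A_{12}$ has entries in $\psr S$, that is,
the columns of $A_{12}$ vanish in $Q$. Since $Q$ is locally free, such matrices
$A_{12}$ form a vector bundle over $\mathcal P$, onto which
$\gamma\mapsto P\gamma$ is a linear surjection. The same holds for $A_{21}$ by
transposition. Hence \eqref{eq:alpha} is a smooth morphism from the scheme of all
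tuples $(P,\gamma,\delta,\Sigma)$ to $D''$.

The inverse image of $D'$ under this morphism is defined by
$I_c(\diag(P,\Sigma))\equiv0$, that is, by
\[
  I_{c-j}(P)\,I_j(\Sigma)\equiv0\pmod{t^p},\qquad 0\le j\le c.
\]
For $j=0$ there is no condition. For $j=1$ the condition is that
$\sigma P^{-1}$ has entries in $\psr S$ for each entry $\sigma$ of $\Sigma$.
This implies the conditions for $j\ge2$, because by Jacobi's identity a minor of
$P$ of size $c-j$ is $\pm\det P$ times a minor of $P^{-1}$ of size $j$. Finally,
$\sigma P^{-1}$ has entries in $\psr S$ if and only if $\sigma$ kills $Q$, and in
a basis of $Q$ this reads $\sigma(T)=0$. So $Y$ is the bundle of bases of $Q$
over the inverse image of $D'$, and $\alpha:Y\to D^k_n$ is smooth.

The exponents of $P$ are $\mu_1,\dots,\mu_c$, and the equations $\sigma(T)=0$
give $\nu_i\ge\mu_1$. This proves the last assertion, and shows that the image
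lies in $U$. Every orbit in $U$ is reached with diagonal $P$ and $\Sigma$.
\end{proof}

\section{Matrices annihilated by one polynomial}\label{sec:one}

Fix $d\ge1$ and identify $\Aff^d$ with the space of monic polynomials $f$ of
degree $d$. In this section we find the associated points of the scheme
\[
  V_d=\{(T,f)\in\Nil\times\Aff^d: f(T)=0\}.
\]
It is easier to begin by dropping the nilpotency condition and ordering the roots
of $f$. So we put
\[
  f(t)=\prod_{a=1}^d(t-z_a),\qquad W=\CC[T,z]/(\text{entries of }f(T)).
\]

\subsection{Diagonal matrices}

The analogue of $W$ for diagonal matrices is the ring
\[
  B=\CC[z][x_1,\dots,x_p]/(f(x_1),\dots,f(x_p)).
\]
A polynomial in $\CC[z][x]$ can be evaluated at a word $w\in\{1,\dots,d\}^p$ by
setting $x_i=z_{w_i}$. An element of $B$ is determined by its values on all
words, because $B$ is free over $\CC[z]$ and this is true when the $z_a$ are
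distinct. The \emph{content} of $w$ is the vector $\ell\in\NN^d$ that counts the
occurrences of each letter. Let $J_\ell\subset\CC[z][x]$ be the ideal of
polynomials vanishing on all words of content $\ell$. If $b$ is symmetric in $x$,
we write $b(\ell)\in\CC[z]$ for its value on these words.

\begin{lemma}\label{lem:cells}
There are an ordering $\ell^1,\dots,\ell^N$ of the vectors in $\NN^d$ with sum
$p$, and polynomials $b_1=1,b_2,\dots,b_N\in\CC[z][x]$ symmetric in $x$, such
that:
\begin{enumerate}
\item[(i)] $b_i(\ell^i)\ne0$, and $b_j(\ell^i)=0$ for $j>i$;
\item[(ii)] $b_i\,J_{\ell^i}\subset(b_{i+1},\dots,b_N)+(f(x_1),\dots,f(x_p))$;
\item[(iii)] the dimension of $O_{\mu(\ell^i)}$ is a non-increasing function of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We realize $B$ as an equivariant cohomology ring. Let $L_0=\psr\CC^d$. Let
$\mathcal X$ be the projective variety of submodules of colength $p$ in $L_0$,
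and let $\mathcal Y$ be the variety of chains of submodules
$L_0\supset L_1\supset\dots\supset L_p$ with one-dimensional quotients. Let
$\pi:\mathcal Y\to\mathcal X$ send a chain to $L_p$. The diagonal torus
$\Gamma\subset\GL_d$ acts on both varieties, and we identify
$H^*_\Gamma(\mathrm{pt},\CC)$ with $\CC[z]$.

To choose $L_i$ is to choose a hyperplane in $L_{i-1}/tL_{i-1}$, so $\mathcal Y$
is a tower of projective bundles. Each of the bundles $L_{i-1}/tL_{i-1}$ and
$L_i/tL_i$ has a filtration with factors $L_i/tL_{i-1}$ and
$L_{i-1}/L_i\simeq tL_{i-1}/tL_i$. So they all have Chern roots $z_1,\dots,z_d$,
and the projective bundle formula gives
\[
  H^*_\Gamma(\mathcal Y)=B,\qquad x_i=c_1(L_{i-1}/L_i).
\]
The fixed points of $\mathcal X$ are the modules
$L_\ell=\bigoplus_at^{\ell_a}\psr\CC$. The fixed points of $\mathcal Y$ over
$L_\ell$ correspond to the words of content $\ell$, and restriction to them is
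evaluation. It follows that a class pulled back from $\mathcal X$ is a symmetric
element of $B$, and so it is represented by a symmetric polynomial.

The variety $\mathcal X$ is a union of Schubert cells $\mathcal X_\ell$ of the
affine Grassmannian, one through each $L_\ell$ (see \cite{Kum02}). A unipotent
subgroup of $\GL_d(\psr\CC)$, normalized by $\Gamma$, acts simply transitively on
$\mathcal X_\ell$. Hence $\mathcal X_\ell$ is isomorphic to a linear
representation of $\Gamma$, and equivariantly
\[
  \pi^{-1}(\mathcal X_\ell)\simeq\mathcal X_\ell\times\mathcal B_\ell,
  \qquad\text{where }\mathcal B_\ell=\pi^{-1}(L_\ell).
\]
Here $\mathcal B_\ell$ is the Springer fiber of the nilpotent operator $t$ on
$L_0/L_\ell$. Its cohomology is a quotient of the cohomology of the flag variety
\cite{dCP81}, so it is generated by the $x_i$ and vanishes in odd degrees.
Therefore $H^*_\Gamma(\mathcal B_\ell)$ is free over $\CC[z]$ and is generated by
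the $x_i$ as a $\CC[z]$-algebra. By the localization theorem it embeds in the
cohomology of the fixed points, and we obtain
$H^*_\Gamma(\mathcal B_\ell)=\CC[z][x]/J_\ell$.

Order the cells by increasing $\sum\ell_a^2$, and for equal sums by increasing
dimension. This gives (iii). Under specialization the Jordan type of $t$ on
$L_0/L$ can only decrease in the dominance order, so the union
$\mathcal X_{\le i}$ of the first $i$ cells is closed. The cells and their inverse
images have no odd equivariant cohomology with compact supports. So the long exact
sequences for these filtrations of $\mathcal X$ and $\mathcal Y$ break into short
exact sequences. Let $B_i$ be the kernel of the restriction
$B\to H^*_\Gamma(\pi^{-1}\mathcal X_{\le i-1})$. Then $B_1=B$, $B_{N+1}=0$, and
for $\ell=\ell^i$ the Thom isomorphism gives
\[
  B_i/B_{i+1}=H^*_{\Gamma,c}(\mathcal X_\ell\times\mathcal B_\ell)
  =(\CC[z][x]/J_\ell)\cdot\pi^*\theta_i,
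\]
where $\theta_i\in H^*_{\Gamma,c}(\mathcal X_\ell)\subset
H^*_\Gamma(\mathcal X_{\le i})$ is the Thom class. Extend $\theta_i$ to a class on
$\mathcal X$, and let $b_i$ represent its pull-back. The first cell is a point,
so we can take $b_1=1$. Now $B_i=(b_i,\dots,b_N)$ and (ii) follows. For $j>i$ the
class $b_j$ vanishes over $\mathcal X_{\le i}$. The value $b_i(\ell^i)$ is the
product of the weights of $\Gamma$ on the cell, which is nonzero because the fixed
point is isolated. This is (i).
\end{proof}

\subsection{Arbitrary matrices}

A polynomial $b\in\CC[z][x]$ symmetric in $x$ defines an invariant
$b(T)\in\CC[T,z]$, by evaluation at the eigenvalues. Since the generators in
Lemma~\ref{lem:cells} are symmetric, we can carry the filtration from $B$ over to
$W$. Let $W_i\subset W$ be the ideal generated by $b_i(T),\dots,b_N(T)$, so that
$W_1=W$ and $W_{N+1}=0$.

\begin{proposition}[Filtration by conjugacy classes]\label{prop:filtration}
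The $\CC[T,z]$-module $W_i/W_{i+1}$ is isomorphic to $R_{\ell^i}$.
\end{proposition}

\begin{proof}
Write $\ell=\ell^i$. Let $T_1,\dots,T_p$ be the commuting operators on
$(\CC^p)^{\otimes p}$ given by $T$ acting on each factor, and let $\varepsilon$
span the line of alternating tensors. If $b$ is symmetric, then
$b(T_1,\dots,T_p)\,\varepsilon=b(T)\,\varepsilon$, as one checks on diagonalizable
matrices. For $g\in J_\ell$, Lemma~\ref{lem:cells}(ii) gives an identity
\[
  b_i\,g=\sum_{j>i}g_jb_j+\sum_jh_jf(x_j).
\]
Substitute $T_j$ for $x_j$ and apply both sides to $\varepsilon$. We find that
each coordinate of $g(T_1,\dots,T_p)\,\varepsilon$ annihilates the generator
$b_i(T)$ of $W_i/W_{i+1}$.

In a word of content $\ell$, the letter $a$ occurs at least $\ell_a-p+j$ times in
the first $j$ places. So the coefficients of the remainder of
$(t-x_1)\cdots(t-x_j)$ modulo $q_{\ell,j}$ belong to $J_\ell$. On the other hand,
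every $j\times j$ minor of $t-T$ is, up to sign, a coordinate of
$(t-T_1)\cdots(t-T_j)\,\varepsilon$. Hence all the equations of $R_\ell$
annihilate the generator, and multiplication by $b_i(T)$ is a surjection
$R_\ell\to W_i/W_{i+1}$.

Let $h$ be in its kernel and let $\zeta\in\CC^d$ be general. By
Lemma~\ref{lem:cells}(i), the ideal $W_{i+1}$ vanishes on
$O_{\ell,\zeta}\times\{\zeta\}$, while $b_i(T)$ is a nonzero constant there. So
$h$ vanishes on this set, and $h=0$ by Lemma~\ref{lem:family}.
\end{proof}

\subsection{Nilpotent matrices}

For a partition $\mu$ of $p$ with $\mu_1\le d$, let $\xi_\mu\in V_d$ be the
generic point of $O_\mu\times\{f:t^{\mu_1}\text{ divides }f\}$. We define
$\kappa(\mu)$ by the formula in Theorem~\ref{thmB}.

\begin{proposition}\label{prop:one}
The associated points of $V_d$ are the points $\xi_\mu$ with $\mu_1\le d$, and
$\mult_{\xi_\mu}V_d=\kappa(\mu)$.
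\end{proposition}

\begin{proof}
Throughout the proof we regard modules over $\CC[T,z]$ as sheaves on
$\gl_p\times\Aff^d$, through the finite map $z\mapsto f$. Then $W/\mathfrak nW$ is
a free $\OO_{V_d}$-module of rank $d!$.

We first describe $\overline R_\ell=R_\ell/\mathfrak nR_\ell$. Let
$u=\mu(\ell)_1$ be the number of nonzero entries of $\ell$, and to simplify the
notation assume that they are the first $u$. By \eqref{eq:charpoly},
\[
  \tr T^j=\ell_1z_1^j+\dots+\ell_uz_u^j\quad\text{in }R_\ell.
\]
The first $u$ of these weighted power sums vanish simultaneously only at the
origin of $\CC^u$. Indeed, after grouping equal nonzero coordinates, a common zero
would give a Vandermonde system with a positive solution. So they form a regular
sequence in $\CC[z_1,\dots,z_u]$, with quotient of length $u!$. (A similar count
appears in \cite{FGvS99}.) They generate the higher power sums, by the recurrence
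coming from $(t-z_1)\cdots(t-z_u)$. The equations of $R_\ell$ do not involve
$z_{u+1},\dots,z_d$. So Lemma~\ref{lem:family} shows that
$\tr T,\dots,\tr T^u$ is a regular sequence on $R_\ell$, and that
$\overline R_\ell$ has a filtration with $u!$ factors isomorphic to
$\CC[\overline O_{\mu(\ell)}][z_{u+1},\dots,z_d]$. In particular $\xi_{\mu(\ell)}$
is the only associated point of $\overline R_\ell$, and the length of
$\overline R_\ell$ at this point is $u!\,(d-u)!$.

Let $\overline W_i$ be the image of $W_i$ in $W/\mathfrak nW$.
Proposition~\ref{prop:filtration} gives surjections
\begin{equation}\label{eq:surj}
  \overline R_{\ell^i}\longrightarrow\overline W_i/\overline W_{i+1}.
\end{equation}
We claim that they are isomorphisms. By the previous paragraph, it is enough to
check this after tensoring with the completed local ring of $\gl_p\times\Aff^d$ at
each point $\xi_\mu$. Put $u=\mu_1$. Over this ring Hensel's lemma gives
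$f=f_1f_2$, where $f_1$ is monic of degree $u$ and $f_2(0)$ is a unit. As $T$ is
nilpotent modulo the maximal ideal, $f_2(T)$ is invertible. So $f_1(T)=0$ in the
completion of $W$, and there $\mathfrak n$ is generated by
$\tr T,\dots,\tr T^u$. If the completion of $R_\ell$ is nonzero, then $\xi_\mu$
lies in the closure of $\xi_{\mu(\ell)}$. Looking at $T$ we get
$u\le\mu(\ell)_1$, and looking at $f$ we get $u\ge\mu(\ell)_1$. Therefore
$\tr T,\dots,\tr T^u$ is a regular sequence on every nonzero factor of the
completed filtration of $W$. The filtration then remains exact modulo this
sequence, which proves the claim.

It follows that $V_d$ has no associated points other than the $\xi_\mu$. To find
the multiplicities, localize the filtration at $\xi_\mu$. The factors
\eqref{eq:surj} that survive satisfy $O_\mu\subset\overline O_{\mu(\ell)}$, and by
Lemma~\ref{lem:cells}(iii) those with $\mu(\ell)=\mu$ come last. They form a
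submodule of finite length, and $\xi_\mu$ is not an associated point of the
quotient. So this submodule is the largest one of finite length. A vector $\ell$
has $\mu(\ell)=\mu$ when it has $d-u$ zeros and $\mu_i-\mu_{i+1}$ entries equal to
$i$, for each $i\ge1$. Counting these vectors,
\[
  d!\cdot\mult_{\xi_\mu}V_d
  =\frac{d!}{(d-u)!\,\prod_i(\mu_i-\mu_{i+1})!}\cdot u!\,(d-u)!
  =d!\cdot\kappa(\mu).\qedhere
\]
\end{proof}

\section{Several polynomials and associated points of jet schemes}\label{sec:several}

We now turn to $X_m$. Since $T^p=0$ on $\Nil$, setting $f=t^p+\sigma_1$
identifies $X_1$ with $V_p$. Let $S$ be the coordinate ring of $V_p$. The other
equations of $X_m$ are linear in $\sigma_2,\dots,\sigma_m$, so
\begin{equation}\label{eq:sym}
  X_m=\Spec\Sym_S\bigl(C^{\oplus(m-1)}\bigr),
\end{equation}
where $C$ is the $S$-module of linear forms in a polynomial $\sigma$ of degree
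less than $p$, modulo the entries of $\sigma(T)$. We will control the tensor
powers of $C$ by interpreting them as rings.

Put $\varphi(t,y)=(f(t)-f(y))/(t-y)$, and let $\mathfrak a\subset S[y]$ be the
ideal generated by $f(y)$ and the entries of the matrix $\varphi(T,y)$. For
$b\ge0$, let $u_b(y)=(y-y_1)\cdots(y-y_b)$. Let $S_b$ be the quotient of
$S[y_1,\dots,y_b]$ defined by the condition that $u_b$ divides every element of
$\mathfrak a$.

\begin{lemma}\label{lem:roots}
There is an isomorphism of $S$-modules $C\simeq S[y]/\mathfrak a$. For $b<p$, the
factorization $f=u_bf_1$ identifies $\Spec S_b$ with $V_{p-b}\times\Aff^b$. For
$b\ge p$ we have $S_b=0$.
\end{lemma}

\begin{proof}
Let $\langle\sigma,g\rangle$ be the coefficient of $y^{p-1}$ in the remainder of
$\sigma(y)g(y)$ modulo $f(y)$. This perfect pairing identifies the linear forms in
$\sigma$ with $S[y]/(f(y))$. Lagrange interpolation gives the universal identity
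$\sigma(t)=\langle\sigma,\varphi(t,\cdot)\rangle$, so the entries of $\sigma(T)$
correspond to those of $\varphi(T,y)$. Their $S$-span is an ideal of
$S[y]/(f(y))$, because
\[
  (y-T)\,\varphi(T,y)=f(y).
\]
This proves the first assertion.

Next let $f=u_bf_1$. If $f(T)=0$ and $\varphi(T,y)=u_b(y)\psi(y)$ for a polynomial
matrix $\psi$, we cancel the monic polynomial $u_b$ to get $(y-T)\psi(y)=f_1(y)$.
Hence $f_1(T)=0$. Conversely, if $f_1(T)=0$, then $f_1(y)=(y-T)\psi(y)$ for some
$\psi$, so $f(T)=0$ and $\varphi(T,y)=u_b(y)\psi(y)$. Thus $S_b$ is defined by
$f=u_bf_1$ and $f_1(T)=0$. These equations have no solutions for $b\ge p$.
\end{proof}

\begin{lemma}\label{lem:powers}
For every $q\ge0$, the $S$-module $C^{\otimes q}$ has a finite filtration whose
factors are isomorphic to modules $S_b$. Its associated points are among the
$\xi_\mu\in V_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:roots}, $C^{\otimes q}$ is the ring
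$S[y_1,\dots,y_q]/(\mathfrak a(y_1),\dots,\mathfrak a(y_q))$. A set partition
$\Pi$ of $\{1,\dots,q\}$ with $b$ blocks gives a quotient ring $S_\Pi\simeq S_b$ of
$C^{\otimes q}$, in which $y_i$ is sent to the variable of the block containing
$i$.

We first show, by induction on $q$, that $C^{\otimes q}$ has a filtration by
ideals with one factor for each $\Pi$, this factor being a quotient of $S_\Pi$.
Tensoring with $C$ is right exact, so it suffices to filter
$S_b\otimes_SC=S_b[y]/\mathfrak aS_b[y]$. In $S_b[y]$ we can write
$\mathfrak aS_b[y]=u_b\,\mathfrak a'$, and $S_b[y]/\mathfrak a'=S_{b+1}$. Consider
the chain of ideals generated by $u_0=1,u_1,\dots,u_b$. For $i<b$ the factor
$(u_i)/(u_{i+1})$ is a quotient of $S_b[y]/(y-y_{i+1})$, and this corresponds to
adding the new element to an existing block. The last ideal $(u_b)$ is a quotient
of $S_{b+1}$, and this corresponds to opening a new block.

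Next we show that the surjection from $S_\Pi$ to its factor is injective. It is
enough to do so at each associated point $\mathfrak p$ of $S_\Pi$. Since
$\Spec S_\Pi=V_{p-b}\times\Aff^b$, such a point is generic in the $\Aff^b$
direction. So at $\mathfrak p$ the $b$ block variables are distinct simple roots of
$f$. Suppose that $\mathfrak p\in\Spec S_{\Pi'}$. Then $\Pi'$ refines $\Pi$,
because the block variables are distinct. The refinement cannot be proper, because
they are simple roots. Hence only the factor indexed by $\Pi$ survives at
$\mathfrak p$, and its localization is the whole local ring
$(C^{\otimes q})_{\mathfrak p}$. This has zero annihilator, so the surjection is
injective at $\mathfrak p$.

Finally, by Proposition~\ref{prop:one} the associated points of $S_b$ are the
generic points of the sets
$O_\mu\times\{f_1:t^{\mu_1}\text{ divides }f_1\}\times\Aff^b$. The finite map given
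by $f=u_bf_1$ sends them to the points $\xi_\mu$ of $V_p$.
\end{proof}

For $\mu_1\le d\le p$, let $\eta_{\mu,d}\in X_m$ be the generic point of
$O_\mu\times(t^d\CC[t]/(t^p))^m$.

\begin{proposition}\label{prop:several}
For every $m\ge1$, the associated points of $X_m$ are the points
$\eta_{\mu,\mu_1}$, where $\mu$ runs over the partitions of $p$. The multiplicity
at $\eta_{\mu,\mu_1}$ is $\kappa(\mu)$.
\end{proposition}

\begin{proof}
The connected group $\GL_p\times\GL_m(\CC[t]/(t^p))$ acts on $X_m$ with finitely
many orbits, whose generic points are the $\eta_{\mu,d}$. So every associated point
is of this form. If $\eta_{\mu,d}$ is associated, its image in $V_p$ is an
associated point of the $S$-module $\Sym_S(C^{\oplus(m-1)})$. In characteristic
zero this module is a direct summand of a direct sum of tensor powers of $C$. The
image of $\eta_{\mu,d}$ is the generic point of
$O_\mu\times\{f:t^d\text{ divides }f\}$, so Lemma~\ref{lem:powers} forces
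$d=\mu_1$.

Now let $d=\mu_1$. As in the proof of Proposition~\ref{prop:one}, over the completed
local ring of $V_p$ at $\xi_\mu$ the matrix $T$ satisfies a monic polynomial of
degree $d$. The matrices $1,T,\dots,T^{d-1}$ are linearly independent modulo the
maximal ideal. So the image of $\sigma\mapsto\sigma(T)$ is a free direct summand of
rank $d$ in the module of matrices, and $C$ is free near $\xi_\mu$. By
\eqref{eq:sym}, the map $X_m\to V_p$ is a vector bundle there. The generic point of
its fiber over $\xi_\mu$ is $\eta_{\mu,d}$, and we conclude by
Lemma~\ref{lem:smooth} and Proposition~\ref{prop:one}.
\end{proof}

We can now prove Theorems \ref{thmB} and \ref{thmA}.

\begin{theorem}\label{thm:main}
The associated points of $U$ are the generic points of the $Z_\mu$, for $\mu$ a
partition of $n+1$ with at most $k+1$ parts. The multiplicity along $Z_\mu$ is
$\kappa(\mu)$.
\end{theorem}

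\begin{proof}
We use the smooth morphisms $\alpha:Y\to U$ and $\beta:Y\to X_m$ of
Section~\ref{sec:model}. At $\eta_{\mu,\mu_1}$ the matrix $\Sigma$ is $t^{\mu_1}$
times a generic matrix, so all its $r-c$ exponents are equal to $\mu_1$. By
Proposition~\ref{prop:model}, $\alpha$ maps the fiber of $\beta$ over
$\eta_{\mu,\mu_1}$ into the orbit with exponents $\widehat\mu$. By
Lemma~\ref{lem:frames}, this fiber is nonempty exactly when $\mu$ has at most $c$
parts.

Let $\mu$ have at most $c$ parts, and let $y$ be a generic point of this fiber.
Lemma~\ref{lem:smooth} and Proposition~\ref{prop:several} give
$\mult_yY=\kappa(\mu)>0$. Applying the lemma to $\alpha$, we see that $\alpha(y)$ is
an associated point of multiplicity $\kappa(\mu)$. It must then be the generic point
of its orbit, that is, of $Z_\mu$.

Conversely, let $x\in U$ be an associated point. It is the generic point of an
orbit. The image of $\alpha$ is open and meets this orbit, so it contains $x$. A
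generic point $y$ of $\alpha^{-1}(x)$ is an associated point of $Y$, and then
$\beta(y)$ is an associated point of $X_m$. Hence $\beta(y)=\eta_{\mu,\mu_1}$ for
some $\mu$, and $x$ is the generic point of $Z_\mu$.
\end{proof}

\begin{corollary}\label{cor:components}
The multiplicity of $D^k_n$ along its irreducible component $Z_{(d,\dots,d,e)}$ is
$\binom de$.
\end{corollary}

\begin{proof}
For $\mu=(d,\dots,d,e)$ we have $\kappa(\mu)=d!/((d-e)!\,e!)$.
\end{proof}

The number $\kappa(\mu)$ counts the rearrangements of the parts of the conjugate
partition of $\mu$. This explains why the multiplicities in Theorem~\ref{thm:main}
add up to the number of compositions of $n+1$ into parts of size at most $k+1$. For
$k=1$ every $Z_\mu$ is a component, and the sum is $F_{n+2}$. For $k\ge2$ and
$n\ge3$, the partition $(n-1,1,1)$ gives an embedded component.

\begin{example}
Let $k=2$, $n=5$ and $r\ge4$. The associated points in the exact locus are the
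following.
\[
\begin{array}{c|ccccc|cc}
 &\multicolumn{5}{c|}{\text{irreducible components}}&\multicolumn{2}{c}{\text{embedded}}\\
 \mu&(6)&(5,1)&(4,2)&(3,3)&(2,2,2)&(4,1,1)&(3,2,1)\\ \hline
 \kappa(\mu)&1&5&6&1&1&4&6
\end{array}
\]
\end{example}

\section{First order jets and reducedness}\label{sec:first}

For $n=1$, Theorem~\ref{thm:main} says that the exact locus is reduced. To reach
the whole jet scheme we use the geometric technique of Kempf, Lascoux and Weyman
\cite{Wey03}.

\begin{proposition}\label{prop:first}
The scheme $D^k_1$ is reduced.
\end{proposition}

\begin{proof}
Write $M=(E\otimes E')^*$ with $\dim E=r$ and $\dim E'=s$, and write a jet as
$A_0+tA_1$. Let $\mathfrak b\subset\CC[D^k_1]$ be the ideal generated by
$I_k(A_0)$. All the equations of $D^k_1$ lie in the ideal generated by $I_k(A_0)$,
so $\CC[D^k_1]/\mathfrak b$ is the reduced ring $\CC[D^{k-1}\times M]$. Thus every
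nilpotent element lies in $\mathfrak b$. It suffices to find a homomorphism from
$\CC[D^k_1]$ to a domain that is injective on $\mathfrak b$.

Let $\mathbf G$ be the product of the Grassmannians of rank $k$ quotients of $E$ and
of $E'$, with tautological sequences $0\to\mathcal S\to E\to\mathcal Q\to0$ and
$0\to\mathcal S'\to E'\to\mathcal Q'\to0$. Let $\widehat Z$ be the vector bundle
over $\mathbf G$ of pairs $(A_0,A_1)$ such that $A_0$ factors through
$\mathcal Q\otimes\mathcal Q'$ and $A_1$ vanishes on $\mathcal S\otimes\mathcal S'$.
For such a pair the minors of size $k+1$ of $A_0+tA_1$ are divisible by $t^2$. So we
have a morphism from the integral scheme $\widehat Z$ to $D^k_1$, and we will show
that pull-back is injective on $\mathfrak b$.

The determinant generates an ideal
\[
  \mathcal L=\bigoplus_\tau S_\tau\mathcal Q\otimes S_\tau\mathcal Q'
  \subset\Sym(\mathcal Q\otimes\mathcal Q'),
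\]
where $S_\tau$ is the Schur functor and $\tau$ runs over the partitions with exactly
$k$ nonzero parts. Its space of sections is
$\bigoplus_\tau S_\tau E\otimes S_\tau E'=I_k(A_0)/I_{k+1}(A_0)$ \cite{dCEP80}. The
Koszul complex with terms
\[
  K_j=\textstyle\bigwedge^j(\mathcal S\otimes\mathcal S')\otimes\mathcal L\otimes\CC[A_1]
\]
resolves the ideal
$\mathcal F=\mathcal L\otimes\Sym\bigl((E\otimes E')/(\mathcal S\otimes\mathcal S')\bigr)$
of the sheaf of algebras defining $\widehat Z$.

We claim that $H^i(K_j)=0$ when $i\ge1$ and $j\le i+1$. By Cauchy's formula, $K_j$
is a direct sum of bundles
\[
  (S_\tau\mathcal Q\otimes S_\nu\mathcal S)\boxtimes
  (S_\tau\mathcal Q'\otimes S_{\nu^*}\mathcal S'),
\]
where $\nu$ is a partition of $j$ and $\nu^*$ is its conjugate. By Bott's theorem
\cite[\S4.1]{Wey03}, the first factor can have cohomology only in the degree
\[
  \#\{(a,b):\tau_a+k-a<\nu_b-b\}.
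\]
The numbers $\tau_a+k-a$, for $1\le a\le k$, are distinct positive integers. So this
degree is at most $\sum_b\max(0,\nu_b-b-1)$, and similarly for the second factor. Let
$h_b=(\nu_b-b)+(\nu_b^*-b)+1$ be the hook lengths of the diagonal boxes of $\nu$,
which add up to $j$. Only diagonal boxes contribute to the two bounds. The $b$-th one
contributes at most $h_b-1$ to their sum, and at most $h_b-2$ if it contributes at
all. Hence cohomology in a degree $i\ge1$ requires $i\le j-2$, as claimed.

It follows that the sequence
\begin{equation}\label{eq:kempf}
  H^0(K_1)\longrightarrow H^0(K_0)\longrightarrow H^0(\mathcal F)
\end{equation}
is exact. The middle term is $(I_k(A_0)/I_{k+1}(A_0))\otimes\CC[A_1]$. It surjects
onto $\mathfrak b$, and the second map is this surjection followed by pull-back to
$\widehat Z$. Bott's theorem also gives
\[
  H^0(K_1)=\bigoplus_\tau S_{(\tau,1)}E\otimes S_{(\tau,1)}E'\otimes\CC[A_1].
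\]
This module is generated over $\CC[A_0,A_1]$ by the summand
$\bigwedge^{k+1}E\otimes\bigwedge^{k+1}E'$ with $\tau=(1^k)$. Indeed, the product of
this summand with the sections of $S_\rho\mathcal Q\otimes S_\rho\mathcal Q'$ is
nonzero, and so it fills the irreducible summand with $\tau=\rho+(1^k)$.

By Pieri's rule, $\bigwedge^{k+1}E\otimes\bigwedge^{k+1}E'$ occurs only once in
$(\bigwedge^kE\otimes\bigwedge^kE')\otimes(E\otimes E')\subset H^0(K_0)$. This copy
is spanned by the coefficients of $t$ in the minors of size $k+1$ of $A_0+tA_1$, and
these vanish in $\mathfrak b$. So the image of $H^0(K_1)$ vanishes in $\mathfrak b$.
By the exactness of \eqref{eq:kempf}, pull-back to $\widehat Z$ is injective on
$\mathfrak b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The scheme $D^k_0=D^k$ is reduced, and so is $D^k_1$ by
Proposition~\ref{prop:first}. If $n\ge2$, then $Z_{(n,1)}$ is an irreducible
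component of $D^k_n$, and by Corollary~\ref{cor:components} its multiplicity is
$n>1$.
\end{proof}

\end{document}
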